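# Gaussian fluctuations of Lipschitz McKean–Vlasov particle systems without differentiability assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mean-field particle systems in $\mathbb R^d$ whose drift and diffusion coefficients are Lipschitz in space and for the Wasserstein distance $\mathcal W_p$. For elliptic systems, we prove a functional central limit theorem (CLT) as soon as the coefficients are asymptotically linear on *independent* samples. No differentiability is assumed: the derivatives needed in the proof are obtained from a contiguity argument. Degenerate systems are covered under a first-order condition. The results extend the functional CLT of Podolskij and Wunderlich to all dimensions, to non-smooth coefficients and test functions, and to observables that are not integrated in time. They also lower its moment requirement from $2p+3$ to the optimal $2p$.

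## 1. Setting and previous results

Fix $d,m\ge1$, $T>0$, $2\le p\le q<\infty$ and $\mu_0\in\mathcal P_q(\mathbb R^d)$. Let
$$f=(b,\sigma):[0,T]\times\mathbb R^d\times\mathcal P_p(\mathbb R^d)\to\mathbb R^{d\times(1+m)}$$
be Borel. Throughout we assume
$$|f(t,0,\delta_0)|\le L,\qquad |f(t,x,\nu)-f(t,x',\nu')|\le L\big(|x-x'|+\mathcal W_p(\nu,\nu')\big).\tag{L}$$

Let $(\Omega,P)$ be the canonical space of $\omega=(\xi,W)$, where $\xi\sim\mu_0$ and $W$ is an independent $m$-dimensional Brownian motion. Put $B_t=(t,W_t)$, and let $\omega_i=(\xi^i,W^i)$ be independent copies of $\omega$. The particle system and its limit are
$$dY^i_t=f(t,Y^i_t,\mu^N_t)\,dB^i_t,\qquad Y_0^i=\xi^i,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t},$$
$$dX_t=f(t,X_t,\mu_t)\,dB_t,\qquad X_0=\xi,\qquad \mu_t=\operatorname{Law}(X_t).$$
Write $X^i=X(\omega_i)$, $\mathbf X=(X^i)_{i\le N}$, $\mathbf Y=(Y^i)_{i\le N}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Strong well-posedness is standard, as is the bound
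$$E\|X\|_\infty^q+\sup_NE\|Y^1\|_\infty^q<\infty.\tag{1}$$
The fluctuation process of a test function $\phi$ is
$$\eta^N_t(\phi)=\sqrt N\int\phi(t,x)\,(\mu^N_t-\mu_t)(dx).$$

**Previous results.** Podolskij and Wunderlich [PW, Theorem 4.7] obtain a Gaussian limit for $\int_0^\cdot\eta^N_t(\phi)\,dt$ in $C[0,T]$. Besides (L), they assume:

- $d=1$, uniform ellipticity and $q=2p+3$;
- coefficients of class $C^{3+\alpha}$ in space, with two linear derivatives in the measure;
- three further conditions, R2, A1 and A2;
- $\phi$ in a weighted $C^{2+\alpha}$ class with growth of order $p$.

The other CLTs I know that allow a law-dependent $\sigma$ also assume differentiability. Hitsuda–Mitoma [HM] and Fernandez–Méléard [FM] treat smooth binary interactions. Jourdain–Tse [JT] allow nonlinear dependence with several bounded Lions derivatives. Chaintron [C] proves a path-space CLT for differentiable binary interactions with bounded, possibly degenerate $\sigma$. Bourguin–Spiliopoulos [BS] obtain a time-uniform rate, assuming dissipativity and seven bounded derivatives.

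Rough drifts have been treated when $\sigma$ does not depend on the law [S, ST, WZZ].

## 2. Results

For an $N$-tuple $z$ of vectors, or of processes, put
$$\|z\|_N=\Big(\frac1N\sum_i|z_i|^p\Big)^{1/p},\qquad [\![z]\!]^2=\int_0^T\|z_t\|_N^2\,dt,\qquad \|z\|_*^2=\frac1N\sum_i\sup_t|z_{t,i}|^2.$$
For $\mathbf x\in(\mathbb R^d)^N$, let $m_{\mathbf x}$ be its empirical measure and set $F_t(\mathbf x)_i=f(t,x_i,m_{\mathbf x})$. By (L), $F_t$ is $2L$-Lipschitz for $\|\cdot\|_N$.

### Hypotheses

The main hypothesis concerns only independent samples from $\mu_t$.

**(A) Asymptotic linearity.** There is a Borel function $k(t,x,y)$ with
$$\int k(t,x,y)\,\mu_t(dy)=0,\qquad \int_0^T\!\!\int\|k(t,\cdot,y)\|_{L^p(\mu_t)}^2\,\mu_t(dy)\,dt<\infty,$$
such that $[\![R^N(\mathbf X)]\!]\to0$ in probability, where
$$R^N_t(\mathbf x)_i=\sqrt N\big(f(t,x_i,m_{\mathbf x})-f(t,x_i,\mu_t)\big)-\frac1{\sqrt N}\sum_{j\ne i}k(t,x_i,x_j).$$

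The second hypothesis is a weak form of differentiability.

**(D)** There are Borel functions $A(t,x)$ and $D(t,x,y)$, valued in the linear maps $\mathbb R^d\to\mathbb R^{d\times(1+m)}$, with $A$ bounded and $\sup_{t,x}\|D(t,x,\cdot)\|_{L^{p'}(\mu_t)}<\infty$, where $p'=p/(p-1)$. Define
$$\Lambda_th(\omega)=A(t,X_t(\omega))h(\omega)+\int D(t,X_t(\omega),X_t(\tilde\omega))h(\tilde\omega)\,P(d\tilde\omega).$$
For every bounded Borel $h:\Omega\to\mathbb R^d$, with $\mathbf h=(h(\omega_i))_{i\le N}$, we require
$$\sqrt N\big[F_t(\mathbf X_t+\mathbf h/\sqrt N)-F_t(\mathbf X_t)\big]_1\to\Lambda_th(\omega_1)\quad\text{in }dt\otimes\mathbb P\text{-measure}.\tag{2}$$

Call a probability measure *regular* if, on some open set $O$ of full measure, it has a continuous, strictly positive density in $W^{1,2}_{\rm loc}(O)$.

### Theorems

**Theorem 1 (differentiability is automatic).** If (A) holds and $\mu_t$ is regular for a.e. $t$, then (D) holds. One can take $A=\nabla_xf(t,x,\mu_t)$ and $D=\nabla_yk$, where the latter exists as a weak derivative.

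In particular, this applies if $\sigma\sigma^\top(t,x,\mu_t)$ is locally uniformly positive definite. We call this the *elliptic case*.

Under (A) and (D), let $Z_t(\omega,\omega')$ solve the linear equation
$$dZ_t=\big[\Lambda_tZ_t+k(t,X_t(\omega),X_t(\omega'))\big]\,dB_t(\omega),\qquad Z_0=0,\tag{3}$$
where $\Lambda_t$ acts on the variable $\omega$. It describes the influence of particle $\omega'$ on particle $\omega$, and is constructed in Section 4.

**Theorem 2 (expansion and CLT).** Assume (A) and (D).

(a) The errors
$$\mathcal E^i=\sqrt N(Y^i-X^i)-\frac1{\sqrt N}\sum_{j\ne i}Z(\omega_i,\omega_j)$$
satisfy $\sup_t\|\mathcal E_t\|_N+\|\mathcal E\|_*\to0$ in probability.

(b) Let $\mathbb B$ be a separable Banach space, and let $\Phi:C([0,T];\mathbb R^d)\to\mathbb B$ satisfy
$$\|\Phi(x)\|\le C(1+\|x\|_\infty)^{q/2},\qquad \|\Phi(x)-\Phi(y)\|\le C(1+\|x\|_\infty+\|y\|_\infty)^{q/2}\|x-y\|_\infty.$$
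Suppose that $\Phi$ almost surely has a linear Gateaux derivative $\Phi'(X)$ at $X$. Then
$$\frac1{\sqrt N}\sum_i\big(\Phi(Y^i)-E\Phi(X)\big)=\frac1{\sqrt N}\sum_j\mathcal I_\Phi(\omega_j)+o_P(1),\tag{4}$$
where
$$\mathcal I_\Phi(\omega')=\Phi(X(\omega'))-E\Phi(X)+\int\Phi'(X(\omega))Z(\omega,\omega')\,P(d\omega).$$
The left side of (4) converges in law in $\mathbb B$ **if and only if** the independent variables $\Phi(X^i)$ satisfy the CLT in $\mathbb B$. The limit is then centred Gaussian, with the covariance of $\mathcal I_\Phi$.

**Corollary 3.** Assume (A), and either ellipticity or (D).

(a) Let $\phi$ be Borel and locally Lipschitz in $x$, with $|\phi|+|\nabla_x\phi|\le C\langle x\rangle^{q/2}$. Outside the elliptic case, assume also that $\phi(t,\cdot)$ is differentiable $\mu_t$-a.e. for a.e. $t$. Then $\eta^N(\phi)$ has a centred Gaussian limit in $L^2(0,T)$. Hence $\int_0^\cdot\eta_t^N(\phi)\,dt$ has one in $C[0,T]$.

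(b) Let $\ell\ge0$ and $q>2\ell+2$. Let $\phi$ and $\nabla_x\phi$ be continuous, with
$$|\phi|+|\nabla_x\phi|\le C\langle x\rangle^\ell,\qquad |\phi(t,x)-\phi(s,x)|\le C\langle x\rangle^{\ell+1}|t-s|^{1/2}.$$
Then $\eta^N(\phi)$ itself has a centred Gaussian limit in $C[0,T]$.

**Theorem 4 (Borel test functions).** Assume (A), and let $\sigma$ be bounded with $\sigma\sigma^\top\ge\lambda I$ for some $\lambda>0$. Let $\ell\ge0$ and $q>2\ell+2$. For every Borel $\phi$ with $|\phi|\le C\langle x\rangle^\ell$, the process $\int_0^\cdot\eta^N_t(\phi)\,dt$ has a centred Gaussian limit in $C[0,T]$.

The hypotheses can be checked directly. Put $v(x)=\langle x\rangle^{q/p}$ and $w(y)=\langle y\rangle^{q/2}$.

**Proposition 5.** Each of the following implies (A).

(i) There are $\alpha\in(\frac12,1]$ and a Borel function $\delta f(t,x,\nu,y)$ such that, for every $K$ and all $\nu,\nu'$ with $\nu(w^2),\nu'(w^2)\le K$, we have $|\delta f(t,x,\nu,y)|\le C_Kv(x)w(y)$ and
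$$\Big|f(t,x,\nu')-f(t,x,\nu)-\int\delta f(t,x,\nu,y)\,(\nu'-\nu)(dy)\Big|\le C_Kv(x)\Big(\int w\,d|\nu'-\nu|\Big)^{1+\alpha}.$$

(ii) $f(t,x,\nu)=\Gamma\big(t,x,\int K(t,x,y)\,\nu(dy)\big)$, where $K$ is Borel and $\mathbb R^n$-valued with $|K|\le Cv(x)w(y)$. The Borel function $\Gamma$ is uniformly Lipschitz in its last variable, and is differentiable in that variable at $\int K(t,x,y)\,\mu_t(dy)$ for $\mu_t(dx)\,dt$-a.e. $(t,x)$.

The following implies (D), with no ellipticity.

(iii) For every $N$, the map $(x,\mathbf y)\mapsto f(t,x,m_{\mathbf y})$ has derivatives $\hat A(t,x,m_{\mathbf y})$ in $x$ and $N^{-1}\hat D(t,x,m_{\mathbf y},y_j)$ in $y_j$. Here $\hat A,\hat D$ are Borel, and jointly continuous in $(x,\nu,y)$, using $\mathcal W_p$ for $\nu$.

### Comparison with [PW]

| | [PW] | This paper |
|---|---|---|
| Dimension | $1$ | arbitrary |
| Coefficients in space | $C^{3+\alpha}$ | Lipschitz |
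| Dependence on the measure | two derivatives, R2, A1, A2 | (A) |
| Ellipticity | required | may be replaced by (D) |
| Moments, for $\phi$ of growth $p$ | $2p+3$ | $2p$, optimal |
| Test functions | $C^{2+\alpha}$ | locally Lipschitz; Borel in Theorem 4 |
| Observables | time integrals | also the process itself and path functionals |

Their test functions satisfy
$$|\phi(t,x)-\phi(s,x)|\le C\min\big(\langle x\rangle^p,\langle x\rangle^{p+2}|t-s|\big)\le C\langle x\rangle^{p+1}|t-s|^{1/2}.$$
So with their $2p+3$ moments, Corollary 3(b) removes the time integral.

Their worked example [PW, Example 4.2] falls under (ii) with $q=2p$. The derivative bounds in [PW, Remark 2.3], which there serve only to verify the preliminary condition R1, give (i) with $\alpha=1$ if they hold for all $\nu$ and $q\ge p(p+1)$.

Their A1 and A2 are estimates on the interacting system itself, and I do not claim that they formally imply (A). No result of [PW] is used below.

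Condition (ii) covers every elliptic system with Lipschitz binary kernels in the drift and the diffusion. With $q=2p$ it also covers, for instance,
$$b=-x+e_1\int|x-y|\,\nu(dy),\qquad \sigma=\Big(|x|+\Big(1+\int|y|^p\,\nu(dy)\Big)^{1/p}\Big)I.$$

### Sharpness

Below, $\bar W=N^{-1/2}\sum_iW^i$, which is a Brownian motion.

1. *(A) cannot be dropped.* Take $d=1$, $\sigma=1$, $\xi=0$ and $b=|\int y\,\nu(dy)|$. Then $X=W$, and $M=N^{-1/2}\sum_iY^i$ solves $dM=|M|\,dt+d\bar W$ for every $N$. Its mean is positive, so it has no centred limit.

2. *Without ellipticity, (A) is not enough.* Take $d=3$, $\xi=0$ and
$$dX^{(1)}=dW,\qquad dX^{(2)}=E[X^{(1)}]\,dt,\qquad dX^{(3)}=|X^{(2)}|\,dt.$$
Condition (ii) holds. The fluctuation of the third coordinate at time $T$ is $\int_0^T|\int_0^t\bar W_s\,ds|\,dt$, which is not Gaussian.

3. *The exponent $2p$ is optimal.* Take $b=0$, $\sigma=1$ and $\phi=\langle x\rangle^p$. The particles are independent, so the CLT forces $\int_0^T\langle\xi+W_t\rangle^p\,dt\in L^2$. Hence $E|\xi|^{2p}<\infty$.

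## 3. Proof of Theorem 1

Moving independent sample points smoothly by $N^{-1/2}$ produces a contiguous law, so (A) also holds for the displaced sample. Subtracting the two expansions produces a derivative. Contiguity is due to Le Cam; a related principle for regular estimators appears in van der Vaart [V].

By exchangeability, (A) gives $\int_0^TE(|R^N_t(\mathbf X_t)_1|\wedge1)\,dt\to0$. Thus every subsequence has a further subsequence along which $R_t^N(\mathbf X_t)_1\to0$ in probability for a.e. $t$. It suffices to prove (2) in probability for a.e. fixed $t$ along this subsequence, since the stated $A$ and $D$ do not depend on it.

Fix such a $t$ and omit it from the notation. We may assume that $\mu$ is regular, with density $\rho$ on $O$, and that $k\in L^2(\mu\otimes\mu)$. For $g\in C_c^\infty(O;\mathbb R^d)$ put
$$s_g=-\frac{\operatorname{div}(\rho g)}\rho\in L^2(\mu),\qquad \mathcal Tg(x)=\int k(x,y)s_g(y)\,\mu(dy).$$

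**Step 1: contiguity.** Let $H=g_U(X)$, where $U$ is independent of $X$ and takes finitely many values, and each $g_u$ belongs to $C_c^\infty(O;\mathbb R^d)$. Take independent copies $(X^i,U^i,H^i)$. Put $\varepsilon=N^{-1/2}$ and $\mathbf X'=\mathbf X+\varepsilon\mathbf H$.

For small $\varepsilon$, the map $\mathrm{id}+\varepsilon g_u$ is a diffeomorphism with Jacobian $1+O(\varepsilon)$. It is the identity outside a compact subset of $O$, on which $\rho$ is bounded below. Since $\rho\in W^{1,2}_{\rm loc}(O)$,
$$\|\rho\circ(\mathrm{id}+\varepsilon g_u)-\rho\|_{L^2}\le C\varepsilon.$$
By a change of variables, the density $\rho_\varepsilon$ of $X+\varepsilon H$ satisfies $\int_O(\rho_\varepsilon-\rho)^2/\rho\le C/N$. The likelihood ratio of $\mathbf X'$ with respect to $\mathbf X$ therefore has second moment at most $(1+C/N)^N\le e^C$. For every measurable $\Psi$, Cauchy–Schwarz gives
$$E|\Psi(\mathbf X')|\le e^{C/2}\big(E|\Psi(\mathbf X)|^2\big)^{1/2}.\tag{5}$$
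In particular, $R^N(\mathbf X')_1\to0$ in probability.

**Step 2: the limit for smooth displacements.** Write $u_k(\mathbf x)=N^{-1/2}\sum_{j\ge2}k(x_1,x_j)$. Subtracting the expansions at $\mathbf X'$ and $\mathbf X$, and using Rademacher's theorem for $f(\cdot,\mu)$, we get
$$\sqrt N[F(\mathbf X')-F(\mathbf X)]_1=A(X^1)H^1+u_k(\mathbf X')-u_k(\mathbf X)+o_P(1).$$

Let $\bar g=Eg_U$. Consider a finite sum $k'=\sum_a\alpha_a(x)\beta_a(y)$, with $\alpha_a,\beta_a\in C_b^2$ and $\mu(\beta_a)=0$. Taylor's formula, the law of large numbers and integration by parts give, in probability,
$$u_{k'}(\mathbf X')-u_{k'}(\mathbf X)\to\sum_a\alpha_a(X^1)\int\nabla\beta_a\cdot\bar g\,d\mu=\int k'(X^1,y)s_{\bar g}(y)\,\mu(dy).$$
Such sums approximate $k$ in $L^2(\mu\otimes\mu)$. By orthogonality and (5),
$$E|u_{k-k'}(\mathbf X)|+E|u_{k-k'}(\mathbf X')|\le C\|k-k'\|_{L^2(\mu\otimes\mu)}.$$
Hence
$$\sqrt N[F(\mathbf X')-F(\mathbf X)]_1\to A(X^1)H^1+\mathcal T\bar g(X^1)\quad\text{in probability}.\tag{6}$$

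**Step 3: $k$ has a weak derivative.** By (L), the left side of (6) is at most $L|H^1|+L\|\mathbf H\|_N$ in norm. Choose $H=Ug(X)$ with $U$ Bernoulli$(1/2)$, and restrict to the event $\{U^1=0\}$, which is independent of $X^1$. This gives
$$|\mathcal Tg(x)|\le2L\|g\|_{L^p(\mu)}\quad\text{for }\mu\text{-a.e. }x.$$
When $k(x,\cdot)\in L^2(\mu)$, both sides are continuous under $C^1$ convergence of $g$ with supports in a fixed compact subset of $O$. By separability, one null set of $x$ serves for all $g$.

The Riesz representation theorem now gives
$$\mathcal Tg(x)=\int D(x,y)g(y)\,\mu(dy),\qquad \|D(x,\cdot)\|_{L^{p'}(\mu)}\le C_0,$$
where $C_0$ depends only on $L,d,m$. By mollification, this identity extends to $g=\psi/\rho$ with $\psi\in C_c^\infty(O;\mathbb R^d)$, because such a $g$ is continuous, compactly supported and in $W^{1,2}$. It then says that $D(x,\cdot)$ is the weak gradient of $k(x,\cdot)$ on $O$.

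To obtain a version that is Borel in $(t,x,y)$, take the pointwise limit of the gradients of mollifications of $k(t,x,\cdot)$ where it exists, and $0$ elsewhere. Set $D(t,x,\cdot)=0$ wherever the bound $C_0$ fails, and $A=0$ wherever $\nabla_xf$ does not exist.

**Step 4: general displacements.** Consider
$$\sqrt N[F(\mathbf X+\mathbf H/\sqrt N)-F(\mathbf X)]_1-A(X^1)H^1-E[D(x,X)H]\big|_{x=X^1}.$$
Its law depends only on the law of $(X,H)$. Replacing $H$ by $H'$ changes it by at most $C\|H-H'\|_{L^p}$ in $L^p$, uniformly in $N$.

Any pair $(X,H)$ with $H$ bounded has the law of $(X,\gamma(X,U))$, with $\gamma$ bounded Borel and $U$ uniform and independent of $X$. Approximate $\gamma$ in $L^p(\mu\otimes du)$ by functions that are step functions in $u$ and belong to $C_c^\infty(O)$ in $x$. Then (6) gives (2).

**Step 5: the elliptic case.** We use the following result of Bogachev, Krylov and Röckner [BKR, §3]. Suppose that $a$ and $a^{-1}$ are locally bounded, that $a$ is locally Lipschitz in $x$ uniformly in $t$, and that the drift is locally bounded. Then every locally finite measure solving the corresponding Fokker–Planck equation on $(0,T)\times\mathbb R^d$ has a continuous density $\rho$, with $\nabla_x\rho\in L^r_{\rm loc}$ for all $r<\infty$.

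By (L) and Itô's formula, this applies to $\mu_t(dx)\,dt$ with $a=\sigma\sigma^\top(t,x,\mu_t)$. So $\mu_t$ is regular for a.e. $t$, with $O=\{\rho(t,\cdot)>0\}$. ∎

## 4. Two estimates and the linear equation

We use $p$-th moments over the particles but only second moments over the randomness. This is what yields the optimal moment condition.

A *kernel* is a measurable function $\zeta(\omega,\omega')$ satisfying
$$\int\zeta(\cdot,\omega')\,P(d\omega')=0,\qquad |\zeta|_\circ^2:=\int\|\zeta(\cdot,\omega')\|_{L^p(P)}^2\,P(d\omega')<\infty.$$
Put $(U^N\zeta)_i=N^{-1/2}\sum_{j\ne i}\zeta(\omega_i,\omega_j)$. Finite sums $\sum_ah_a(\omega)g_a(\omega')$, with bounded factors and centred $g_a$, are dense among kernels. Indeed, simple functions are dense in $L^2(P;L^p(P))$, and centring is a bounded projection.

**Lemma 6.** $E\|U^N\zeta\|_N^2\le C_p|\zeta|_\circ^2$.

*Proof.* We use the classical decoupling by a random partition. Let $J$ be an independent, uniformly distributed subset of $\{1,\dots,N\}$, and put $z_j=(1_{i\in J}\,\zeta(\omega_i,\omega_j))_{i\le N}$. Then
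$$U^N\zeta=4E_J\Big[N^{-1/2}\sum_{j\notin J}z_j\Big].$$
Given $J$ and $(\omega_i)_{i\in J}$, the vectors $z_j$, $j\notin J$, are independent and centred. Since $L^p$ spaces have type 2,
$$E\Big\|\sum_{j\notin J}z_j\Big\|_N^2\le C_pE\sum_{j\notin J}\|z_j\|_N^2\le C_pN|\zeta|_\circ^2.$$
The last step is Jensen's inequality given $J$ and $\omega_j$, as $2/p\le1$. Jensen's inequality in $J$ completes the proof. ∎

**Lemma 7.** Let $z_{t,i}=\int_0^t\gamma_{s,i}\,dB^i_s$ for $i\le N$, where $\gamma$ and $r$ are progressive and $\|\gamma_t\|_N\le2L\|z_t\|_N+r_t$. If $\int_0^Tr_t^2\,dt\to0$ in probability as $N\to\infty$, then $\sup_t\|z_t\|_N+\|z\|_*\to0$ in probability.

*Proof.* Fix $\delta>0$. Put
$$\tau=T\wedge\inf\Big\{t:\int_0^tr_s^2\,ds\ge\delta\Big\},\qquad \Psi(z)=(\delta^{p/2}+\|z\|_N^p)^{2/p}.$$
By Itô's formula, concavity of $s\mapsto s^{2/p}$ and Hölder's inequality, the drift of $\Psi(z_t)$ is at most
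$$2\Psi(z_t)^{1/2}\|\gamma_t\|_N+(p-1)\|\gamma_t\|_N^2\le C(\Psi(z_t)+r_t^2).$$
Thus
$$e^{-C(t\wedge\tau)}\Psi(z_{t\wedge\tau})+C\Big(\delta-\int_0^{t\wedge\tau}r_s^2\,ds\Big)$$
is a nonnegative local supermartingale starting at $(1+C)\delta$. Consequently,
$$\mathbb P\Big(\sup_{t\le\tau}\|z_t\|_N>a\Big)\le C\delta/a^2,\qquad E\int_0^\tau\|\gamma_t\|_N^2\,dt\le C\delta.$$
Since $p\ge2$, Doob's inequality gives $E\|z_{\cdot\wedge\tau}\|_*^2\le C\delta$. Finally, $\mathbb P(\tau<T)\to0$, and $\delta$ is arbitrary. ∎

**Construction of $Z$.** Let $\mathcal K$ be the Banach space of predictable processes $\kappa$ on $\Omega\times\Omega$, with the product filtration, such that $\kappa_t$ is a kernel for a.e. $t$ and $\int_0^T|\kappa_t|_\circ^2\,dt<\infty$. Set
$$(I\kappa)_t=\int_0^t\kappa_s(\omega,\omega')\,dB_s(\omega).$$
This is centred in $\omega'$ by the stochastic Fubini theorem. The Burkholder–Davis–Gundy and Minkowski inequalities, applied for fixed $\omega'$, give
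$$|(I\kappa)_t|_\circ^2\le C\int_0^t|\kappa_s|_\circ^2\,ds.$$
The operators $\Lambda_t$ are uniformly bounded on $L^p(P)$, hence on kernels. By (A), $k_t=k(t,X_t(\omega),X_t(\omega'))$ defines an element of $\mathcal K$. Picard iteration therefore gives a unique $\kappa\in\mathcal K$ with $\kappa=\Lambda I\kappa+k$, and $Z=I\kappa$ solves (3).

For $\kappa'\in\mathcal K$, a set $J$ of at most $N$ indices, and $i\notin J$, Doob's inequality and orthogonality also give
$$E\Big\|\frac1{\sqrt N}\sum_{j\in J}(I\kappa')(\omega_i,\omega_j)\Big\|_\infty^2\le C\|\kappa'\|^2_{L^2(dt\otimes P\otimes P)}.\tag{7}$$

## 5. Proof of Theorem 2 and Corollary 3

Linearising the particle trajectories is an idea going back to Braun–Hepp [BH] and Tanaka [T]. Here the remainder is controlled by finite-rank approximation and the Lipschitz property.

### Part (a)

We have $d\mathcal E^i_t=\gamma_{t,i}\,dB^i_t$, where
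$$\gamma_t=\sqrt N\big[F_t(\mathbf Y_t)-F_t(\mathbf X_t+U^NZ_t/\sqrt N)\big]+S^N_t[Z]+R^N_t(\mathbf X_t)$$
and
$$S^N_t[\zeta]=\sqrt N\big[F_t(\mathbf X_t+U^N\zeta_t/\sqrt N)-F_t(\mathbf X_t)\big]-U^N\Lambda_t\zeta_t.$$
The first term of $\gamma_t$ has norm at most $2L\|\mathcal E_t\|_N$. By (A) and Lemma 7, it suffices to prove
$$E[\![S^N[\zeta]]\!]^2\to0\tag{8}$$
for every measurable family of kernels with $\int_0^T|\zeta_t|_\circ^2\,dt<\infty$.

Lemma 6 gives, uniformly in $N$,
$$E[\![S^N[\zeta]-S^N[\zeta']]\!]^2\le C\int_0^T|\zeta_t-\zeta'_t|_\circ^2\,dt.$$
By density, we may assume that $\zeta$ is a step function in time whose values are finite sums $\sum_ah_a(\omega)g_a(\omega')$ as in Section 4. Treating each time interval separately, we may assume that $\zeta$ does not depend on time.

Put $G_a=N^{-1/2}\sum_{j\le N}g_a(\omega_j)$. For a deterministic vector $c$, put $h^c=\sum_ac_ah_a$ and
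$$s^N_t(c)=\sqrt N\big[F_t(\mathbf X_t+\mathbf h^c/\sqrt N)-F_t(\mathbf X_t)\big]-(\Lambda_th^c(\omega_i))_{i\le N}.$$
The functions $g_a$, $h_a$ and $\Lambda_th_a$ are uniformly bounded. Hence $S_t^N[\zeta]=s^N_t(G)+O(N^{-1/2})$, and $c\mapsto s_t^N(c)$ is Lipschitz with a deterministic constant independent of $t$ and $N$. Also $s_t^N(0)=0$.

For fixed $c$, hypothesis (D), exchangeability and bounded convergence give $E[\![s^N(c)]\!]^2\to0$. Using finite nets, we obtain $E\sup_{|c|\le M}[\![s^N(c)]\!]^2\to0$ for every $M$. The event $\{|G|>M\}$ contributes at most $CE|G|^4/M^2\le C'/M^2$. This proves (8).

### Part (b)

Fix $\varepsilon>0$. Choose $\kappa'$ within $\varepsilon$ of $\kappa$ in $L^2(dt\otimes P\otimes P)$ that is a finite sum of terms $1_{(s,s']}(t)h(\omega)g(\omega')$. Here $h$ and $g$ are bounded and measurable at time $s$, and $g$ is centred. Then
$$Z':=I\kappa'=\sum_aH_a(\omega)g_a(\omega'),$$
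where the $H_a$ are continuous processes whose suprema have all moments.

Define $G_a$ as before, and put $H^c=\sum_ac_aH_a$ and $V^i=H^G(\omega_i)$. By part (a) and (7),
$$\|\sqrt N(\mathbf Y-\mathbf X)-V\|_*\le e_N+o_P(1),\qquad Ee_N^2\le C\varepsilon^2.$$
The Lipschitz bound on $\Phi$ and Cauchy–Schwarz give
$$\Big\|\frac1{\sqrt N}\sum_i\big[\Phi(Y^i)-\Phi(X^i+V^i/\sqrt N)\big]\Big\|\le C\Theta_Ne_N+o_P(1),\tag{9}$$
where $\Theta_N^2=N^{-1}\sum_i(1+\|X^i\|_\infty+\|Y^i\|_\infty)^q$. By (1), $E[\Theta_Ne_N]\le C\varepsilon$, with $C$ independent of $\varepsilon$.

For fixed $c$, dominated convergence and the law of large numbers in $\mathbb B$ give, in probability,
$$J_N(c):=\frac1{\sqrt N}\sum_i\big[\Phi(X^i+H^c(\omega_i)/\sqrt N)-\Phi(X^i)\big]\to E[\Phi'(X)H^c].$$
On bounded sets, the Lipschitz constants of $J_N$ are bounded in probability, so this convergence is locally uniform. Define
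$$\mathcal D\zeta(\omega')=\int\Phi'(X(\omega))\zeta(\omega,\omega')\,P(d\omega).$$
Since $G$ is tight,
$$J_N(G)=\sum_aG_aE[\Phi'(X)H_a]+o_P(1)=\frac1{\sqrt N}\sum_j\mathcal DZ'(\omega_j)+o_P(1).\tag{10}$$
Finally, $\|\Phi'(X)\|\le C(1+\|X\|_\infty)^{q/2}$, so Cauchy–Schwarz and (7) give
$$E\Big\|\frac1{\sqrt N}\sum_j\mathcal D(Z-Z')(\omega_j)\Big\|^2\le C\varepsilon^2.\tag{11}$$
As $\varepsilon$ is arbitrary, (9)–(11) prove (4).

By (11), the sequence $N^{-1/2}\sum_j\mathcal DZ(\omega_j)$ is uniformly approximated by tight finite-dimensional sequences, so it is tight. Hence the left side of (4) is tight exactly when $N^{-1/2}\sum_i(\Phi(X^i)-E\Phi(X))$ is tight. The scalar CLT, applied to each element of $\mathbb B^*$, identifies both limits. ∎

### Corollary 3

Take $\Phi(x)=(\phi(t,x_t))_{t\le T}$.

For (a), let $\mathbb B=L^2(0,T)$. Almost surely, $\phi(t,\cdot)$ is differentiable at $X_t$ for a.e. $t$; in the elliptic case this follows from Rademacher's theorem. Dominated convergence gives Gateaux differentiability of $\Phi$ at $X$. Square-integrable i.i.d. variables in a separable Hilbert space satisfy the CLT, so Theorem 2 applies.

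For (b), let $\mathbb B=C[0,T]$. Now $\Phi$ is Gateaux differentiable everywhere. Put $r=q/(\ell+1)>2$. Since $\|X_t-X_s\|_{L^q}\le C|t-s|^{1/2}$, Hölder's inequality gives
$$E|\phi(t,X_t)-\phi(s,X_s)|^r\le C|t-s|^{r/2}.$$
By the Marcinkiewicz–Zygmund inequality, the normalised centred i.i.d. sums satisfy the same bound. They are tight by Kolmogorov's criterion, and Theorem 2 applies. ∎

## 6. Proof of Theorem 4

We regularise $\phi$ through a parabolic equation, in the manner of Zvonkin and Veretennikov. Three classical facts are needed.

- **Krylov's estimate** [K1]. Let $y$ be an Itô process with bounded, uniformly elliptic diffusion coefficient and drift $\beta$. Then $E\int_0^T|g(t,y_t)|\,dt\le C\|g\|_{L^{d+1}}$. The constant depends only on $d$, $T$, the bounds on the diffusion and a bound on $E\int_0^T|\beta_t|\,dt$. By mollification and stopping, Itô's formula for $X^i$ and $Y^i$ therefore extends to $W^{1,2}_{r,\rm loc}$ for $r>d+2$.
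- **Parabolic regularity** [K2]. Let $a$ be bounded, uniformly elliptic, measurable in $t$ and uniformly Lipschitz in $x$. For $g\in L^r([0,T]\times\mathbb R^d)$, the problem $\partial_tu_0+\frac12a:\nabla^2u_0=g$, $u_0(T)=0$, has a solution with $\|u_0\|_{W_r^{1,2}}\le C\|g\|_r$. For $r>d+2$, this norm controls $\sup(|u_0|+|\nabla u_0|)$.
- **Maximal inequality** [H]. A Sobolev function satisfies $|h(x)-h(y)|\le C|x-y|(M|\nabla h|(x)+M|\nabla h|(y))$ for $x,y$ outside a null set. The maximal operator $M$ is bounded on $L^r$.

Choose $\beta>\ell$ with $2\beta+2<q$. Then choose $\theta>1$ so large that $(2\beta+2)\theta/(\theta-1)\le q$ and that $r=2\theta(d+1)$ satisfies $(\beta-\ell)r>d$. Thus
$$\mathcal N(\phi):=\|\langle x\rangle^{-\beta}\phi\|_{L^r([0,T]\times\mathbb R^d)}<\infty.$$
Put $\Xi_i=\sup_t(\langle X^i_t\rangle+\langle Y^i_t\rangle)^{\beta+1}$. Hölder's inequality, (1) and Krylov's estimate give
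$$EQ_N(g)^2\le C\|g\|_r^2,\quad\text{where}\quad Q_N(g)^2=\frac1N\sum_i\Xi_i^2\int_0^T\big(g(t,X^i_t)^2+g(t,Y^i_t)^2\big)dt.\tag{12}$$

We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $N$ and all $\phi$ with $\mathcal N(\phi)<\infty$,
$$\mathbb P\Big(\sup_t\Big|\int_0^t\eta^N_s(\phi)\,ds\Big|>C_\varepsilon\,\mathcal N(\phi)\Big)\le\varepsilon.\tag{13}$$
By homogeneity, assume $\mathcal N(\phi)\le1$. The fluctuation of the independent particles $X^i$ is bounded in $L^2$, by (12). It remains to bound
$$\frac1{\sqrt N}\sum_i\int_0^t\big(\phi(s,Y^i_s)-\phi(s,X^i_s)\big)\,ds.$$

Let $\mathcal G$ and $\mathcal G^N$ be the generators with measure arguments $\mu_t$ and $\mu_t^N$, and put $a=\sigma\sigma^\top(t,x,\mu_t)$ and $\chi=\langle x\rangle^\beta$. Let $u_0$ solve the parabolic problem with right side $\phi/\chi$. Then $u=\chi u_0$ satisfies
$$(\partial_t+\mathcal G)u=\phi+\psi,\qquad \psi=\big(\chi\,b(t,x,\mu_t)+a\nabla\chi\big)\cdot\nabla u_0+u_0\,\mathcal G\chi.$$
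By (L), $\langle x\rangle^{-\beta-1}\psi$ is bounded in $L^r(0,T;W^{1,r})$. Hence there is $g\ge0$ with $\|g\|_r\le C$ such that, off null sets,
$$|\nabla u|\le C\chi,\qquad |\nabla u|+|\nabla^2u|\le\chi g,$$
$$|\psi(t,x)-\psi(t,y)|\le|x-y|\,(\langle x\rangle+\langle y\rangle)^{\beta+1}\big(g(t,x)+g(t,y)\big).$$
Null sets are harmless by Krylov's estimate. Itô's formula gives
$$\int_0^t\phi(s,Y^i_s)\,ds=u(t,Y^i_t)-u(0,\xi^i)-\int_0^t\big[\psi+(\mathcal G^N-\mathcal G)u\big](s,Y^i_s)\,ds-\int_0^t\nabla u(s,Y^i_s)\cdot\sigma(s,Y^i_s,\mu^N_s)\,dW^i_s.$$
The analogous identity for $X^i$ has no generator difference. Subtract the two, sum over $i$ and divide by $\sqrt N$. Put
$$\Delta=\sqrt N(\mathbf Y-\mathbf X),\qquad \Delta'_{t,i}=\sqrt N\big(f(t,Y^i_t,\mu^N_t)-f(t,Y^i_t,\mu_t)\big).$$
Uniformly in $t$:

- the terms in $u$ are at most $C\|\Delta\|_*(N^{-1}\sum_i\Xi_i^2)^{1/2}$;
- the terms in $\psi$ are at most $C\|\Delta\|_*Q_N(g)$;
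- the generator difference is at most $C[\![\Delta']\!]Q_N(g)$;
- the martingale terms are bounded in $L^2$, by orthogonality, Doob's inequality and (1).

By Theorem 2(a), Lemma 6 and (7), both $\|\Delta\|_*$ and $[\![\Delta]\!]$ are bounded in probability. So is
$$[\![\Delta']\!]\le3L[\![\Delta]\!]+[\![U^Nk]\!]+[\![R^N(\mathbf X)]\!].$$
These quantities do not depend on $\phi$, so (13) follows.

Smooth compactly supported functions are dense for $\mathcal N$, and Corollary 3(a) applies to them. By (13), the laws of $\int_0^\cdot\eta^N_s(\phi)\,ds$ are approximated in the Prokhorov metric, uniformly in $N$, by sequences with centred Gaussian limits. They therefore converge. Their limit is a weak limit of centred Gaussian laws, and so is centred Gaussian. ∎

## 7. Proof of Proposition 5

Put $v_i=\sup_tv(X^i_t)$ and $w_i=\sup_tw(X^i_t)$. By (1), $Ev_1^p+Ew_1^2<\infty$. Thus $\|(v_i)\|_N$ is bounded in probability, and $N^{-1/2}\max_{j\le N}w_j\to0$ in probability.

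### Criterion (i)

We adapt the martingale linearisation of Jourdain–Tse [JT]. Take $k(t,x,\cdot)$ to be $\delta f(t,x,\mu_t,\cdot)$ centred under $\mu_t$. Set $K=2Ew_1^2+1$ and
$$\Omega_N=\Big\{\max_{j\le N}w_j\le\sqrt N,\ \ \frac1N\sum_jw_j^2\le Ew_1^2+1\Big\}.$$
Then $\mathbb P(\Omega_N)\to1$.

Fix $t$. For $1\le j\le N$, define the probability measures
$$\nu_j=\mu_t+\frac1N\sum_{l=2}^j(\delta_{X^l_t}-\mu_t).$$
Let $k_j$ be $\delta f(t,X^1_t,\nu_j,\cdot)$ centred under $\mu_t$, and put
$$d_j=(k_{j-1}-k_1)(X^j_t)\,1_{\{\nu_{j-1}(w^2)\le K\}},\qquad M_{t,1}=\frac1{\sqrt N}\sum_{j=2}^Nd_j.$$
The $d_j$ are martingale differences for $\mathcal F_j=\sigma(\omega_1,\dots,\omega_j)$, and $|d_j|\le Cv_1w_j$. Define $M_{t,i}$ by exchanging particles $1$ and $i$.

Telescope along $\nu_1,\dots,\nu_N,m_{\mathbf X_t}$ and apply the Taylor bound at each step. On $\Omega_N$ this gives
$$|R^N_t(\mathbf X_t)_i-M_{t,i}|\le Cv_i\Big(N^{-1/2}\max_jw_j+N^{-1/2-\alpha}\sum_jw_j^{1+\alpha}\Big).$$
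The bracket tends to zero in probability because $\frac12<\alpha\le1$. By exchangeability, it remains to show that $E[|M_{t,1}|^p1_{\Omega_N}]\to0$, boundedly in $t$.

On $\Omega_N$ we may replace $d_j$ by $d'_j=d_j1_{\{w_j\le\sqrt N\}}$. The compensator of $N^{-1/2}\sum_jd_j'$ is at most $Cv_1E[w_1^21_{\{w_1>\sqrt N\}}]$, which tends to zero in $L^p$. By the Burkholder–Rosenthal inequality, the compensated sum has $p$-th moment at most
$$CEV_N^{p/2}+C\,1_{\{p>2\}}N^{1-p/2}E\big[w_1^p1_{\{w_1\le\sqrt N\}}\big],\qquad V_N=\frac1N\sum_jE\big[|d_j|^2\mid\mathcal F_{j-1}\big].$$
The second term tends to zero by domination by $w_1^2$. Since $V_N\le Cv_1^2$, it suffices to show that $V_N\to0$ almost surely.

For fixed $t,x,y$, the Taylor bound gives
$$\delta f(t,x,\nu,y)-\delta f(t,x,\nu,0)=\frac{f(t,x,(1-\varepsilon)\nu+\varepsilon\delta_y)-f(t,x,(1-\varepsilon)\nu+\varepsilon\delta_0)}{\varepsilon}+O(\varepsilon^\alpha),$$
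uniformly on $\{\nu(w^2)\le K\}$. By (L), the left side is therefore $\mathcal W_p$-continuous in $\nu$ on this set. By dominated convergence, the $\mu_t$-centred version of $\delta f(t,x,\nu,\cdot)$ is continuous in $\nu$ there, with values in $L^2(\mu_t)$.

Finally, convexity gives
$$\mathcal W_p^p(\nu_j,\mu_t)\le\frac{j-1}N\,\mathcal W_p^p\big(m_{(X^2_t,\dots,X^j_t)},\mu_t\big).$$
The strong law of large numbers yields $\max_{j\le N}\mathcal W_p(\nu_j,\mu_t)\to0$ almost surely. Hence $V_N\to0$.

### Criterion (ii)

Put $\bar K(t,x)=\int K(t,x,y)\,\mu_t(dy)$, $K^0=K-\bar K$ and $k=\partial\Gamma(t,x,\bar K)K^0$. The function
$$r_N(t,x,z)=\sqrt N\big[\Gamma(t,x,\bar K+z/\sqrt N)-\Gamma(t,x,\bar K)\big]-\partial\Gamma(t,x,\bar K)z$$
is uniformly Lipschitz in $z$ and vanishes at $z=0$. For $\mu_t(dx)\,dt$-a.e. $(t,x)$, it tends to zero locally uniformly in $z$. Regarding $K^0_t$ as a kernel, we have
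$$R^N_t(\mathbf X_t)_i=r_N\big(t,X^i_t,(U^NK^0_t)_i+N^{-1/2}K^0(t,X^i_t,X^i_t)\big).$$
The diagonal term has norm at most $C\|(v_i)\|_NN^{-1/2}\max_jw_j$, and is negligible.

By Lemma 6 and density, we may replace $K_t^0$ by a uniformly bounded family of kernels $\zeta_t$. Then $(U^N\zeta_t)_1$ is bounded in $L^{2p}$. Hence $E|r_N(t,X^1_t,(U^N\zeta_t)_1)|^p\to0$ boundedly for a.e. $t$, which proves (A).

### Criterion (iii)

By (L) and duality, $|\hat A|\le C$ and
$$\frac1N\sum_j|\hat D(t,x,m_{\mathbf y},y_j)|^{p'}\le C.\tag{14}$$
Take $A=\hat A(t,x,\mu_t)$ and $D=\hat D(t,x,\mu_t,y)$. Applying (14) along empirical measures converging to $\mu_t$, continuity and Fatou's lemma give the required bound on $D$.

With $\mathbf y^s=\mathbf X_t+s\mathbf h/\sqrt N$, the left side of (2) equals
$$\int_0^1\Big[\hat A(t,y^s_1,m_{\mathbf y^s})h(\omega_1)+\frac1N\sum_j\hat D(t,y^s_1,m_{\mathbf y^s},y^s_j)h(\omega_j)\Big]ds.$$
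Almost surely, $m_{\mathbf y^s}\to\mu_t$ in $\mathcal W_p$, uniformly in $s$. Continuity and the law of large numbers handle the term in $\hat A$ and the terms with $|X^j_t|\le M$. By (14) and Hölder's inequality, the remaining terms contribute at most $C\mu_t(|y|>M)^{1/p}$ in the limit. Letting $M\to\infty$ proves (2). ∎
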